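\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bags}{\mathcal{B}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{\ge0}}

\title{Scheduling on Machines with Stochastic Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of jobs has to be packed into a given number of bags. Afterwards, the machines and their speeds are drawn from a known distribution, and the bags are scheduled without being split. For identical machines, Buchem et al.\ [APPROX 2024] gave PTASs for the expected maximum and the expected minimum load, and Epstein and Levin [STACS 2025] improved them to EPTASs. The case of different speeds was left open.

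We give an EPTAS for the expected maximum load under an arbitrary distribution of speed vectors. For the expected minimum load, we give an EPTAS when the speeds within each scenario have bounded ratio, and we show that the general problem has no PTAS unless $\mathrm P=\mathrm{NP}$. For identical machines, we reduce the running time for both objectives to $2^{\bigO(\eps^{-2}\log^3(1/\eps))}$ times a polynomial. Under the Satisfiability Hypothesis, such a single-exponential dependence on $1/\eps$ is impossible for the maximum load with stochastic speeds.
\end{abstract}

\section{Introduction}

Stein and Zhong~\cite{SZ} proposed a model for scheduling before the machines are known. In a first stage, the jobs are partitioned into $M$ bags. In a second stage, the number of identical machines is revealed, and every bag is placed on one of them. Eberle et al.~\cite{EHM} extended the model to machines whose \emph{speeds} are revealed in the second stage. Both papers compare with a schedule that knows the machines and needs no bags, which rules out guarantees close to $1$.

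Buchem, Eberle, Kasuya Rosado, Schewior, and Wiese~\cite{BEKSW} introduced the stochastic version, in which the number of identical machines has a known distribution and the benchmark is the best partition into bags. They gave polynomial-time approximation schemes (PTASs) for minimizing the expected maximum load (makespan) and for maximizing the expected minimum load (Santa Claus). Epstein and Levin~\cite{EL} obtained \emph{efficient} PTASs (EPTASs), that is, schemes with running time $f(1/\eps)\cdot|I|^{\bigO(1)}$ on an instance $I$. They apply Lenstra's algorithm to integer programs over bag templates and machine configurations, which leads to a doubly exponential function $f$.

Both works treat identical machines only, and the extension to stochastic speeds is an open question of~\cite{BEKSW}. To our knowledge, the best guarantee for the makespan in that setting has been the factor $2-1/M$ inherited from~\cite{EHM}. We answer the question for both objectives, and the two answers differ. We also obtain faster schemes for identical machines.

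\subsection{Our Contribution and Techniques}

The distribution is given as a list of scenarios, each with a probability and a vector of speeds. Our first result places no restriction on this list.

\begin{theorem}\label{thm:makespan}
There is an EPTAS for minimizing the expected maximum load on machines with stochastic speeds. Its running time is $2^{2^{\bigO(\eps^{-2}\log^3(1/\eps))}}\cdot|I|^{\bigO(1)}$.
\end{theorem}

We first show that, for either objective, only one scale of bag sizes matters, and that this scale can be read off the jobs. Much larger jobs get their own bags, and the remaining bags have a constant number of rounded sizes. A solution is thus described by a vector $x$ of constant dimension. This replaces the dynamic programs over many scales that~\cite{BEKSW} uses for the Santa Claus objective.

Enumerating $x$ gives only a PTAS. For identical machines, Epstein and Levin avoid the enumeration by rounding the histogram of the scenario values, which are monotone in the number of machines. Speed vectors have no such order. Instead, we describe each scenario by constantly many integer programs, all with the same matrix. Whether $x$ is feasible for them depends only on a residue class of $x$ and on the values of constantly many fixed linear forms. Each form orders the scenarios in its own way, and we guess a quantile for each form. The main obstacle is that the machines of one scenario may span many scales, which interact through the large jobs. We cut this chain of interactions with a sensitivity bound for integer programs.

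Our second result concerns the Santa Claus objective. The \emph{speed ratio} of an instance is the largest quotient of two speeds that occur in a common scenario.

\begin{theorem}\label{thm:santa}
Consider maximizing the expected minimum load on machines with stochastic speeds.
\begin{enumerate}
\item[(i)] For speed ratio at most $\rho$, there is an EPTAS with running time $2^{2^{\bigO(\eps^{-2}\log^3(\rho/\eps))}}\cdot|I|^{\bigO(1)}$.
\item[(ii)] For unrestricted speeds, approximation within any constant factor below $357/356$ is NP-hard.
\end{enumerate}
\end{theorem}

The original problem is the case $\rho=1$. Here we combine the single-scale structure with the histogram rounding of~\cite{EL} and obtain integer programs with few rows.

\begin{theorem}\label{thm:identical}
For a stochastic number of identical machines, both objectives admit an EPTAS with running time $2^{\bigO(\eps^{-2}\log^3(1/\eps))}\cdot|I|^{\bigO(1)}$.
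\end{theorem}

One would like to have such a running time in \Cref{thm:makespan} as well. We rule this out under the \emph{Satisfiability Hypothesis} (SH)~\cite{StH,MIT}, which states that for no $\gamma>0$ can 3-SAT with $N$ variables and clauses be decided in time $2^{\bigO(N^{1-\gamma})}$. We use SH because refutations of the stronger Exponential Time Hypothesis have been announced; see~\cite{MIT}.

\begin{theorem}\label{thm:lower}
Assume SH. For no constant $c$ is there an approximation scheme for the expected maximum load with running time $2^{(1/\eps)^c}\cdot|I|^c$, even for speed ratio at most $8$.
\end{theorem}

\subsection{Further Related Work}

The worst-case model with speeds has been studied further for special job sizes~\cite{MS} and for the total completion time~\cite{BMW}. With a single scenario, our problems are strongly NP-hard classical problems, so they have no FPTAS unless $\mathrm P=\mathrm{NP}$. For the deterministic makespan, Jansen~\cite{Jan26} recently achieved the dependence $2^{\bigO(\eps^{-1}\log(1/\eps))}$ with arbitrary speeds. He also showed that the reduction of~\cite{CJZ} excludes $2^{\bigO((1/\eps)^{1-\gamma})}$ under SH. By \Cref{thm:lower}, uncertainty about the speeds makes the dependence on $\eps$ much worse.

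We borrow several ideas. Treating small bags as sand goes back to~\cite{BEKSW,EL}. Cslovjecsek et al.~\cite{CKL} showed that an integer cone is described by linear inequalities within each residue class, and used this to solve two-stage stochastic integer programs. We need only a weaker form of this fact and include a proof with explicit bounds. Our sensitivity argument follows Cook et al.~\cite{CGST}. Chinese remaindering was used for lower bounds on two-stage integer programs by Jansen, Klein, and Lassota~\cite{JKL}.

\section{Preliminaries}\label{sec:prelim}

An instance consists of jobs $J=[n]$ with sizes $p_j>0$, a number $M$, and a list of scenarios. Scenario $\omega$ has a probability $q_\omega$ and a nonempty list of machines with speeds $s_i>0$. We write $s_{\max}$ and $s_{\min}$ for its extreme speeds. A solution is a partition $\bags$ of $J$ into at most $M$ bags, and bag $B$ has size $p(B)=\sum_{j\in B}p_j$. The \emph{volume} of a machine is the total size assigned to it, and its \emph{load} is its volume divided by its speed. Let $\opt(\bags,\omega)$ be the best maximum or minimum load achievable with $\bags$ in scenario $\omega$. We optimize $\sum_\omega q_\omega\opt(\bags,\omega)$ and denote the optimal value by $\opt$.

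We assume $n>M$, as singleton bags are optimal otherwise. We also assume that no scenario has more than $M$ machines. Indeed, for the makespan only the $M$ fastest machines are needed, and for Santa Claus such a scenario has value $0$. It suffices to prove a guarantee of $1+\bigO(\eps)$ when $1/\eps\ge100$ is an integer. Put
\[
\Lambda:=\begin{cases}1/\eps&\text{for the makespan,}\\ \rho/\eps&\text{for Santa Claus,}\end{cases}
\qquad d:=\eps^{-1}\log\Lambda .
\]
The omitted proofs of this section are in \Cref{app:prelim}.

\paragraph{Tools.} In (T2) and (T3), $A$ is an integer matrix with $r$ rows and entries of absolute value at most $\Delta$.
\begin{enumerate}
\item[(T1)] An integer program with $v$ variables can be solved in time $v^{\bigO(v)}$ times a polynomial in its encoding length~\cite{Kan}.
\item[(T2)] The system $Ay=b$ can be solved in nonnegative integers in time $(r\Delta)^{\bigO(r)}$ times a polynomial in $\|b\|_\infty$ and the number of columns~\cite{EW}.
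\item[(T3)] Every integer vector in $\ker A$ is a sum of integer vectors in $\ker A$ that lie in the same closed orthant as it and have $\ell_1$-norm at most $(2r\Delta+1)^r$~\cite{EHK}.
\item[(T4)] For known speeds, the makespan can be $(1+\eps)$-approximated in time $2^{\bigO(\eps^{-2}\log^3(1/\eps))}+|I|^{\bigO(1)}$~\cite{Jan10}. With at most $K\ge2$ distinct speeds, the minimum load can be $(1+\eps)$-approximated in time $2^{\bigO(K\log K\cdot\eps^{-1}\log^4(1/\eps))}+|I|^{\bigO(1)}$~\cite{JM}.
\end{enumerate}

\begin{lemma}\label{lem:sand}
Let $v_1,\dots,v_k\ge0$. Items of size at most $g$ and total size $\sum_iv_i$ can be distributed so that recipient $i$ gets a total size in $[v_i-g,v_i+g]$, and gets nothing if $v_i=0$.
\end{lemma}
\begin{proof}
Lay the items along a line and cut the line into half-open intervals of lengths $v_i$. Give each item to the interval that contains its left endpoint.
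\end{proof}

\paragraph{The relevant scale.} The function $t\mapsto\sum_j\min\{p_j/t,1\}$ decreases continuously from $n$ to $0$. We may therefore rescale the jobs so that
\begin{equation}\label{eq:scale}
w(J)=M,\qquad\text{where } w(B):=\sum_{j\in B}\min\{p_j,1\}.
\end{equation}
A set of size at least $1$ has $w(B)\ge1$. Hence, \emph{if $J$ is split into more than $M$ nonempty sets, then at most $M-1$ of them have size at least $1$.}

Let $P_k$ be the total size of the $k$ largest jobs. Let $S_k$ be the total speed of the $k$ fastest machines of $\omega$, or of all its machines if there are fewer. Define
\[
\ell_\omega:=\max_{k\in[M]}\frac{\max\{P_k,k\}}{S_k}\ \text{ for the makespan},\qquad
\ell_\omega:=\frac1{s_{\max}}\ \text{ for Santa Claus},
\]
and $L:=\sum_\omega q_\omega\ell_\omega$.

\begin{lemma}\label{lem:lb}
For both objectives, $\opt\ge L/2$. For the makespan, $\opt(\bags,\omega)\ge\ell_\omega$ for all $\bags$ and $\omega$.
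\end{lemma}

A job is \emph{huge} if $p_j\ge\Lambda$, and $H$ denotes the set of huge jobs. Note that $|H|<M$. We call a solution \emph{normal} if it has the following properties.
\begin{itemize}
\item The huge jobs lie in different bags. The rest of such a bag, its \emph{pocket}, has size at most $2$ for the makespan and is empty for Santa Claus.
\item Every other bag has size in $[1/\Lambda,3\Lambda]$. These bags are called \emph{regular}.
\end{itemize}
The next lemma is proved by splitting large bags and paying for the additional bags by merging bags of size below $1$. By \eqref{eq:scale}, there are always enough of the latter.

\begin{lemma}\label{lem:normal}
Some normal solution is a $(1+\bigO(\eps))$-approximation.
\end{lemma}

\paragraph{Profiles.} Let $\bar v$ denote $v$ rounded down to a power of $1+\eps$, and let $\Sigma:=\{\bar v:1/\Lambda\le v\le3\Lambda\}$. This set has $\bigO(d)$ elements, each at least $1/(2\Lambda)$. A \emph{profile} is a vector $x\in\Zp^\Sigma$. It stands for the multiset $\bags(x)$ that has $x_\sigma$ \emph{regular items} of size $\sigma$ for each $\sigma\in\Sigma$, and one \emph{huge item} of size $\bar p_j$ for each $j\in H$. Put $F(x,\omega):=\opt(\bags(x),\omega)$ and $F(x):=\sum_\omega q_\omega F(x,\omega)$.

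\begin{lemma}\label{lem:profile}
We can construct a system \textup{(P)} of $\bigO(d)$ equations in $x$ and $\Lambda^{\bigO(d)}$ further nonnegative integer variables, with coefficients $\Lambda^{\bigO(1)}$ and right-hand sides at most $n$, whose set $X$ of feasible profiles satisfies the following.
\begin{enumerate}
\item[(a)] There is $x^*\in X$ such that $F(x^*)$ is worse than $\opt$ by at most a factor $1+\bigO(\eps)$.
\item[(b)] From a solution of \textup{(P)} with profile $x$, we can compute at most $M$ bags that partition $J$ and correspond one-to-one to the items of $\bags(x)$. Each bag has between $1-6\eps$ and $1+6\eps$ times the size of its item.
\end{enumerate}
\end{lemma}

We fix $x^*$ as in (a). Each of our algorithms computes a list of solutions of (P) and estimates their values $F(x)$ scenario by scenario with (T4). For Santa Claus, it first rounds the speeds to powers of $1+\eps$. It then applies (b) to the best solution. So it suffices to show that the list contains a profile that is worse than $x^*$ by at most a factor $1+\bigO(\eps)$.

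\paragraph{Tests.} Fix integer matrices $A$ and $E$ with $\bigO(d)$ rows, $\Lambda^{\bigO(d)}$ columns, and entries of absolute value $\Lambda^{\bigO(1)}$. A \emph{test} is an integer vector $u$. A profile $x$ \emph{passes} it if $Ay\le Ex+u$ has a nonnegative integer solution $y$. Suppose that each scenario $\omega$ comes with a set $U_\omega$ of $\Lambda^{\bigO(d^2)}$ tests. Two profiles \emph{agree} on $\omega$ if they pass the same tests of $U_\omega$.

\begin{lemma}\label{lem:list}
In time $2^{\Lambda^{\bigO(d^2)}}|I|^{\bigO(1)}$, we can compute a list of solutions of \textup{(P)} that contains a profile $x$ with
\[
\sum_{\omega:\ x\text{ and }x^*\text{ disagree on }\omega}q_\omega\ell_\omega\le L/\Lambda^2 .
\]
\end{lemma}

Since $\Lambda^{\bigO(d^2)}=2^{\bigO(\eps^{-2}\log^3\Lambda)}$, this is the running time claimed in \Cref{thm:makespan} and \Cref{thm:santa}(i). It remains to design the tests.

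\section{Minimizing the maximum machine load}\label{sec:makespan}

\subsection{Algorithm}

Let $\Theta:=3\Lambda^2$. A huge item is \emph{medium} if its size is at most $\Theta$. Let $\Gamma$ be the set of \emph{types} of regular and medium items, one type for each possible size. A regular and a medium type are kept distinct even if their sizes coincide. Then $|\Gamma|=\bigO(d)$. Let $n_\gamma(x)$ be the number of items of type $\gamma$ in $\bags(x)$. For medium types it does not depend on $x$.

Consider a scenario $\omega$ and a \emph{target} $T$, which is a power of $1+\eps$ in $[\ell_\omega/2,9\Lambda\ell_\omega]$. Machine $i$ has \emph{capacity} $c_i:=Ts_i$. It is \emph{slow} if $c_i\le\Theta$ and \emph{fast} otherwise. Let $V$ be the total capacity of the fast machines.

We ignore machines with $c_i<1/(2\Lambda)$, since no item fits on them. We round the other slow capacities up to powers of $1+\eps$. This gives $\bigO(d)$ possible classes, and $\mu_k$ denotes the number of machines in class $k$. A \emph{configuration} of class $k$ is a vector $C\in\Zp^\Gamma$ whose total size is at most the rounded capacity. For $z\in\Zp^\Gamma$, the system
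\begin{equation}\label{eq:pack}
\sum_Cy_{k,C}\le\mu_k\quad\text{for all }k,\qquad
\sum_{k,C}C_\gamma\,y_{k,C}\ge n_\gamma(x)-z_\gamma\quad\text{for all }\gamma\in\Gamma
\end{equation}
says that the slow machines can take all but at most $z_\gamma$ items of each type $\gamma$. It is a test whose matrices do not depend on $\omega$, $T$, or $z$.

Let $\hat A$ be the matrix with a column $(e_k,C)$ for every class $k$ and every configuration $C$ of that class without regular items, including $C=0$. Let $G=\Lambda^{\bigO(d)}$ be the bound of (T3) for $(\hat A\mid-\mathrm{Id})$, and put
\[
\eta:=\max\Big\{1,\Big\lceil\frac{\eps V}{3\Theta G|\Gamma|}\Big\rceil\Big\}.
\]
We call $z$ a \emph{grid vector} if each entry lies in $\{\eta-1,2\eta-1,\dots\}$ and is at most $2\Lambda V+\eta$. Each entry has $\Lambda^{\bigO(d)}$ possible values, so there are $\Lambda^{\bigO(d^2)}$ grid vectors. The set $U_\omega$ consists of the tests \eqref{eq:pack} for all targets and all their grid vectors. The algorithm applies \Cref{lem:list} to these sets.

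\subsection{Analysis}

The proofs of the next two lemmas are in \Cref{app:makespan}. The first shows that the targets cover all relevant values.

\begin{lemma}\label{lem:range}
For every $x\in X$ and every $\omega$, we have $\ell_\omega/2\le F(x,\omega)\le8\Lambda\ell_\omega$.
\end{lemma}

Passing a test does not by itself imply a small makespan, because the tests do not look inside the fast machines. However, a profile that passes the right test can reuse the schedule of $x^*$ on the fast machines. To this end we repack a few slow machines. This displaces only regular items, which are sand for the fast machines.

\begin{lemma}\label{lem:transfer}
Let $T\ge F(x^*,\omega)$ be a target. There is a grid vector $z$ such that $x^*$ passes \eqref{eq:pack} and every $x\in X$ that passes \eqref{eq:pack} satisfies $F(x,\omega)\le(1+2\eps)T$.
\end{lemma}

\begin{proof}[Proof of \Cref{thm:makespan}]
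Let $x$ be the profile from \Cref{lem:list}. By \Cref{lem:range}, each scenario has a target between $F(x^*,\omega)$ and $(1+\eps)F(x^*,\omega)$. If $x$ and $x^*$ agree on $\omega$, then \Cref{lem:transfer} gives $F(x,\omega)\le(1+2\eps)(1+\eps)F(x^*,\omega)$. Otherwise we use $F(x,\omega)\le8\Lambda\ell_\omega$. Altogether,
\[
F(x)\le(1+4\eps)F(x^*)+8\eps L\le(1+\bigO(\eps))\opt
\]
by \Cref{lem:lb,lem:profile}.
\end{proof}

The theorem extends to independent speeds, where there are exponentially many scenarios.

\begin{corollary}
Suppose that $M$ machines have independent speeds with explicitly given finite distributions, conditioned on some speed being nonzero. Then the expected makespan admits a randomized EPTAS.
\end{corollary}
\begin{proof}
Reweight each scenario by $1/s_{\max}$ and divide its speeds by $s_{\max}$. This multiplies the objective function by a constant, and now $\opt(\bags,\omega)\in[p(J)/M,p(J)]$ always holds. To sample from the new distribution, draw the index and the speed of the first fastest machine, whose probabilities are explicit products. Then draw the other speeds from their conditional distributions. By Hoeffding's inequality and a union bound, $\bigO(M^2\eps^{-2}n\log n)$ samples preserve the values of all of the at most $n^n$ solutions up to a factor $1\pm\eps$, with high probability. Apply \Cref{thm:makespan} to the sample.
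\end{proof}

\section{Maximizing the minimum machine load}\label{sec:santa}

\subsection{Algorithm}

The targets of scenario $\omega$ are the powers of $1+\eps$ in $[\eps\ell_\omega,\Lambda^2\ell_\omega]$. For a target $T$, machine $i$ has \emph{demand} $Ts_i\in[1/\Lambda,\Lambda^2]$. We round the demands down to powers of $1+\eps$ and let $\mu_k$ count the machines in class $k$. For the tests, we truncate item sizes at the least power of $1+\eps$ that is at least $\Lambda^2$. This leaves $\bigO(d)$ sizes $\gamma$, with multiplicities $n_\gamma(x)$. A configuration of class $k$ is an inclusion-minimal multiset of these sizes that meets the rounded demand, so it has $\bigO(\Lambda^3)$ elements. The set $U_\omega$ contains, for each target, the test
\begin{equation}\label{eq:cover}
\sum_Cy_{k,C}\ge\mu_k\quad\text{for all }k,\qquad
\sum_{k,C}C_\gamma\,y_{k,C}\le n_\gamma(x)\quad\text{for all }\gamma .
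\end{equation}
Again, the algorithm applies \Cref{lem:list}.

\subsection{Analysis}

If $F(x,\omega)\ge T$, then $x$ passes \eqref{eq:cover}. If $x$ passes, then $F(x,\omega)\ge T/(1+\eps)$. Values above all targets hardly depend on the profile.

\begin{lemma}\label{lem:volume}
For every $x\in X$ and every $\omega$, we have $F(x,\omega)\ge(1-12\eps)F(x^*,\omega)-3\eps\Lambda^2\ell_\omega$.
\end{lemma}
\begin{proof}
There are no pockets. So by \Cref{lem:profile}(b), the regular items of $x$ have at least $\frac{1-6\eps}{1+6\eps}\ge1-12\eps$ times the total size of those of $x^*$. Take an optimal schedule for $x^*$ and keep its huge items. Use \Cref{lem:sand} to distribute the regular items of $x$ in proportion to the regular volume of $x^*$ on each machine. The additive loss in load is at most $3\Lambda/s_{\min}\le3\Lambda\rho\,\ell_\omega=3\eps\Lambda^2\ell_\omega$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:santa}(i)]
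Let $x$ be the profile from \Cref{lem:list}, and suppose that $x$ and $x^*$ agree on $\omega$. If $F(x^*,\omega)\ge\Lambda^2\ell_\omega$, then $F(x,\omega)\ge(1-15\eps)F(x^*,\omega)$ by \Cref{lem:volume}. If $F(x^*,\omega)\le2\eps\ell_\omega$, then we lose at most $2\eps\ell_\omega$. In the remaining case, the largest target not exceeding $F(x^*,\omega)$ shows that $F(x,\omega)\ge F(x^*,\omega)/(1+\eps)^2$.

For the scenarios with disagreement we use \Cref{lem:volume}, whose additive terms contribute at most $3\eps L$ in total. Hence $F(x)\ge(1-15\eps)F(x^*)-5\eps L\ge(1-\bigO(\eps))\opt$.
\end{proof}

\section{Identical machines}\label{sec:identical}

A scenario is now a number $m\in[M]$ of unit-speed machines. For both objectives we have $\Lambda=1/\eps$ and, by \Cref{lem:lb}, $\opt\ge1/2$.

\subsection{Algorithm}

The \emph{levels} are the $K=\bigO(d)$ powers of $1+\eps$ in $[\eps,\Lambda^2]$. For a level $T$, let $\mathcal S(T,m)$ be the system for $m$ machines of capacity or demand $T$. For the makespan this is \eqref{eq:pack} with $z=0$, and for Santa Claus it is \eqref{eq:cover}.

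Put $\delta:=\eps/(K\Lambda)$. Scanning $[M]$ greedily, choose a set $Q\supseteq\{1,M\}$ of at most $2+1/\delta$ numbers such that the scenarios strictly between two consecutive elements have total probability at most $\delta$. For each level $T$, guess an element $m_T\in Q$, or guess that the level is unused. Solve (P) together with the systems $\mathcal S(T,m_T)$ of all used levels, with common variables $x$. If there is a solution, add it to the list.

\subsection{Analysis}

\begin{proof}[Proof of \Cref{thm:identical}]
There are $(|Q|+1)^K=\Lambda^{\bigO(d)}$ guesses. After adding slack variables, each program has $\bigO(d^2)$ equations, $\Lambda^{\bigO(d)}$ variables, coefficients $\Lambda^{\bigO(1)}$, and right-hand sides of absolute value at most $n$. By (T2) and (T4), the total running time is $\Lambda^{\bigO(d^2)}|I|^{\bigO(1)}$, as claimed.

We first observe the following.
\begin{quote}
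$(*)$ In every scenario, any $x\in X$ is worse than $x^*$ by at most a factor $1+\bigO(\eps)$ and an additive term $3\Lambda$.
\end{quote}
For Santa Claus, this is \Cref{lem:volume}. For the makespan, place the huge items as for $x^*$ and add the regular items of $x$ by list scheduling. The makespan is then at most the maximum of $F(x^*,m)$ and the average load plus $3\Lambda$. By \Cref{lem:profile}(b), the average load is at most $\frac{1+6\eps}{1-6\eps}F(x^*,m)$.

Say that $m$ \emph{meets} level $T$ if $F(x^*,m)$ is at least as good as $T$. By monotonicity, these $m$ form a suffix of $[M]$ for the makespan and a prefix for Santa Claus. If there are none, guess that $T$ is unused. Otherwise let $m_T$ be the smallest (makespan) or largest (Santa Claus) element of $Q$ that meets $T$. The profile $x^*$ is feasible for this guess, so the algorithm finds some $x$.

For each used level, $F(x,m_T)$ is worse than $T$ by at most a factor $1+\eps$. For the makespan, note here that a used level excludes items larger than $\Theta$. By monotonicity, the same bound holds for all $m$ that meet $T$, except for some that lie strictly between $m_T$ and a neighboring element of $Q$. Over all levels, the exceptional scenarios have probability at most $K\delta=\eps/\Lambda$. By $(*)$, their additive terms contribute at most $3\eps$.

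Let $m$ be any other scenario. If $2\eps\le F(x^*,m)\le\Lambda^2/2$, then the best level met by $m$ shows that we lose at most a factor $(1+\eps)^2$. If $F(x^*,m)>\Lambda^2/2$, then the additive term in $(*)$ is at most $6\eps F(x^*,m)$. The case $F(x^*,m)<2\eps$ arises only for Santa Claus, by \Cref{lem:range}, and costs at most $2\eps$. Since $\opt\ge1/2$, the total loss is $\bigO(\eps)\opt$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

With unrestricted speeds, the Santa Claus objective lets us store one binary decision on each of many scales.

\begin{proof}[Proof of \Cref{thm:santa}(ii)]
We reduce from Max-Cut, which is NP-hard to approximate within any constant factor below $17/16$~\cite{Has}. Let the vertex set be $[N]$, and let the edge weights sum to $1$. Put $\lambda_v:=100^{N-v}$ and $M:=2N$. Vertex $v$ contributes four jobs, of sizes $3\lambda_v,3\lambda_v,2\lambda_v,2\lambda_v$. Each edge gives two scenarios, one for each orientation $(u,v)$, whose probabilities are half its weight. Scenario $(u,v)$ has two machines per vertex, with speeds
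\[
(6\lambda_u,4\lambda_u),\qquad(4.8\lambda_v,4.8\lambda_v),\qquad\text{and}\qquad(5\lambda_{v'},4\lambda_{v'})\ \text{ for }v'\ne u,v .
\]
A positive value requires exactly one bag on each machine. It is then optimal to match bags and machines in sorted order.

Call a solution \emph{proper} if the jobs of each vertex $v$ form two bags of two jobs. Their sizes are either $(6\lambda_v,4\lambda_v)$, in which case $v$ is \emph{left}, or $(5\lambda_v,5\lambda_v)$, in which case $v$ is \emph{right}. Scenario $(u,v)$ then has value $1$ if $u$ is left and $v$ is right, and value $5/6$ otherwise. So proper solutions correspond to cuts, and a cut of weight $c$ gives the value $(10+c)/12$.

Suppose that a solution has value above $5/6$ in some scenario, and sort its bags by non-increasing size. Bags $2v-1$ and $2v$ have size above $\frac{10}3\lambda_v$. Assume inductively that the earlier bags contain all jobs of the earlier vertices. The jobs of the later vertices have total size below $\lambda_v/3$. Hence each of the two bags contains at least two, and thus exactly two, jobs of $v$. The induction accounts for all jobs, so the solution is proper.

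Every solution therefore yields a cut whose proper solution is at least as good. Let $c^*\ge1/2$ be the maximum cut weight. An $\alpha$-approximation yields a cut of weight
\[
c\ge c^*-(10+c^*)(1-1/\alpha)\ge\big(1-21(1-1/\alpha)\big)c^* .
\]
The last factor exceeds $16/17$ if $\alpha<357/356$.
\end{proof}

For \Cref{thm:lower}, we store a truth assignment in the residues of a few bag counts modulo many primes. Each scenario checks one clause. It needs only logarithmically many doubling steps to multiply by a prime, so there are few distinct sizes and the approximation gap is large. The proof is in \Cref{app:lower}.

\section{Conclusion}

The approximation scheme for the makespan extends from a stochastic number of machines to arbitrary stochastic speeds. The scheme for Santa Claus extends to bounded speed ratios, but not to arbitrary speeds unless $\mathrm P=\mathrm{NP}$. Under SH, single-exponential dependence on $1/\eps$ separates identical machines from stochastic speeds.

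Some quantitative gaps remain. For identical machines, we do not know whether the factor $\eps^{-2}$ in the exponent can be lowered to the $\eps^{-1}$ of the deterministic problem. With speeds, our lower bound does not reach our doubly exponential upper bound. We also leave open whether Santa Claus with unrestricted speeds has a constant-factor approximation.

\appendix
\section{Proofs for \Cref{sec:prelim}}\label{app:prelim}

\subsection{Proof of \Cref{lem:lb}}

For the makespan, pad the solution with empty bags so that it has $M$ bags. The $k$ largest bags have total size at least $P_k$, and also at least $k\,p(J)/M\ge k$. They occupy at most $k$ machines, so $\opt(\bags,\omega)\ge\ell_\omega$.

For Santa Claus, give each of the $h<M$ jobs of size at least $1$ its own bag. By \eqref{eq:scale}, the other jobs have total size $M-h$. Add them in non-increasing order, each to the currently smallest of the other $M-h$ bags. Suppose that one of these bags ends with size below $1/2$. Then each of them with at least two jobs had size below $1/2$ before its last job, and that job is smaller than $1/2$ as well. So all $M-h$ bags have size below $1$, a contradiction. Hence all $M$ bags have size at least $1/2$, which gives a value of at least $\ell_\omega/2$ in each scenario.\qed

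\subsection{Proof of \Cref{lem:normal}}

We split each bag of an optimal solution into \emph{pieces}. Every huge job becomes a piece. As long as the rest of the bag has size at least $\Lambda$, we remove from it an inclusion-minimal subset of size at least $\Lambda$. Such a subset has size below $2\Lambda$. What remains, if anything, is the last piece. A piece is \emph{full} if its size is at least $\Lambda$. Each bag yields at most one piece that is not full. Let $N$ be the total number of pieces.

\paragraph{Makespan.} Splitting does not increase the makespan. If $N>M$, then at least $N-M$ pieces are full, and by \eqref{eq:scale} at least $N-M$ pieces have size below $1$. Add $N-M$ of the latter to distinct full pieces. There are now at most $M$ bags, and each has grown by a factor of at most $1+\eps$.

Next, the bags of size below $\eps=1/\Lambda$ have total size at most $\eps M$. The bags with $w(B)\ge1/2$ have total $w$-value at least $M/2$. Apply \Cref{lem:sand} with $g=\eps$ to distribute the former among the latter, in proportion to $w(B)$. Bag $B$ receives at most $2\eps w(B)+\eps\le4\eps w(B)\le4\eps p(B)$. Thus the makespan grows by a factor of at most $(1+\eps)(1+4\eps)$ in every scenario.

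A bag with a huge job had $w(B)\le2$, so its pocket has size at most $1+8\eps\le2$. Every other bag has size between $1/\Lambda$ and $(1+4\eps)(2\Lambda+1)\le3\Lambda$.

\paragraph{Santa Claus.} Start with the pieces as bags. While there are more than $M$ bags, merge the two smallest. By \eqref{eq:scale}, both have size below $1$. So the huge jobs stay alone, and every merged bag has size below $2$. Fix a scenario in which the optimal solution has value $T$, and an optimal schedule for it.

Suppose first that $Ts_{\max}>\Lambda$. Then $Ts_i>1/\eps$ for all $i$. Keep the pieces that were never merged on their machines, and use \Cref{lem:sand} to replace the others by the merged bags. Machine $i$ loses a volume of at most $2\le2\eps Ts_i$.

Suppose now that $Ts_{\max}\le\Lambda$. From each original bag, keep only one piece on its machine, namely a full piece if there is one. If there is none, the bag is a single piece. Every machine $i$ still has volume at least $Ts_i$, and at most $M$ bags are assigned. We maintain these two properties during the merges. If at most one of the two smallest bags is assigned, their union takes its place, or stays unassigned. If both are assigned, then some other bag is unassigned, because there are more than $M$ bags. That bag is at least as large as either of the two. It replaces one of them, and the union replaces the other. So in this case there is no loss.

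Finally, merge two bags of size below $1/\Lambda$ as long as this is possible. By \Cref{lem:sand}, each machine loses a volume of at most $2/\Lambda$. If one bag of size below $1/\Lambda$ remains, add it to another bag without a huge job. Such a bag exists, since $p(J\setminus H)\ge M-|H|\ge1$. The solution is now normal. These last two steps lower the value of $\omega$ by at most $3/(\Lambda s_{\min})\le3\eps\ell_\omega$. By \Cref{lem:lb}, they lower the expected value by at most $6\eps\opt$.\qed

\subsection{Proof of \Cref{lem:profile}}

Let $g:=\eps/\Lambda$, and call a job \emph{fine} if $p_j<g$. If the fine jobs have total size $v_0$, replace them by $\lceil v_0/g\rceil$ equal \emph{grains} of the same total size. Grains have size at most $g$, and at least $g/2$ unless there is only one. Round all other non-huge jobs down to powers of $1+\eps$. We obtain at most $n$ objects in $\bigO(d)$ classes.

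A \emph{pattern} is a sub-multiset of these objects. It is a \emph{$\sigma$-pattern}, for $\sigma\in\Sigma$, if its size lies in $[(1-3\eps)\sigma,(1+3\eps)\sigma]$. It is a \emph{pocket pattern} if its size is at most $3$. All these patterns have $\Lambda^{\bigO(1)}$ elements, so there are $\Lambda^{\bigO(d)}$ of them. System (P) has a variable for each pair of $\sigma$ and a $\sigma$-pattern and, for the makespan, a variable for each pocket pattern. It requires that
\begin{itemize}
\item the chosen patterns use exactly the available number of objects of each class,
\item exactly $x_\sigma$ patterns are chosen for each $\sigma$,
\item $\sum_\sigma x_\sigma\le M-|H|$, written with a slack variable, and
\item for the makespan, exactly $|H|$ pocket patterns are chosen.
\end{itemize}

For (a), take the solution from \Cref{lem:normal}. Use \Cref{lem:sand} to replace the fine jobs by the grains, and round the other jobs. A regular bag of size $v\ge1/\Lambda$ gets a size between $\frac{1-\eps}{1+\eps}v$ and $(1+\eps)v$, so it becomes a $\bar v$-pattern. A pocket becomes a pocket pattern. Let $x^*$ be the resulting profile. No item of $\bags(x^*)$ is larger than its bag. For Santa Claus, no item is smaller than its bag by more than a factor $1+\eps$. This proves (a).

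For (b), fill the chosen patterns with the original jobs, using \Cref{lem:sand} to replace the grains by the fine jobs. Since $g\le\eps(1+\eps)\sigma$, a $\sigma$-pattern becomes a bag with size between $(1-3\eps)\sigma-g\ge(1-6\eps)\sigma$ and $(1+\eps)(1+3\eps)\sigma+g\le(1+6\eps)\sigma$. A pocket pattern gets size at most $4$. We attach it to a huge job $j$, for which $4\le4\eps p_j$. The size of that bag lies between $\bar p_j$ and $(1+4\eps)(1+\eps)\bar p_j\le(1+6\eps)\bar p_j$.\qed

\subsection{Proof of \Cref{lem:list}}

Let $r=\bigO(d)$ be the number of rows, and put $A':=(A\mid\mathrm{Id})$. By Hadamard's inequality, all subdeterminants of $A'$ are bounded in absolute value by an integer $D=\Lambda^{\bigO(d)}$. A profile $x$ passes $u$ if and only if $A'y=b$ has a nonnegative integer solution for $b=Ex+u$.

\paragraph{Describing solvability.} We claim that a solution exists if and only if
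\begin{equation}\label{eq:basis}
W^{-1}(b-A'y^0)\in\Zp^r
\end{equation}
for some nonsingular $r\times r$ submatrix $W$ of $A'$ and some vector $y^0$ with entries in $\{0,\dots,D\}$. Sufficiency is clear. For necessity, let $y$ be the lexicographically smallest solution. Suppose that the columns with $y_i>D$ are linearly dependent. Then Cramer's rule gives a nonzero integer kernel vector $y'$ supported on them with $\|y'\|_\infty\le D$, and one of $y\pm y'$ is a smaller solution. So these columns are independent. Extend them to a basis $W$, and obtain $y^0$ from $y$ by setting their entries to zero.

Integrality in \eqref{eq:basis} depends only on $b$ modulo $D!$. Nonnegativity is a conjunction of inequalities $a^\top b\ge t$, where $a$ is a row of $|\det W|\,W^{-1}$ and $t=a^\top A'y^0$. Here $a$ belongs to $\mathcal A:=\{-D,\dots,D\}^r$, and $t$ is an integer with $|t|\le R$ for some $R=\Lambda^{\bigO(d)}$. Thus two profiles $x\equiv x^*\pmod{D!}$ agree on $\omega$, unless one of the inequalities
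\begin{equation}\label{eq:sep}
a^\top Ex\ge t-a^\top u\qquad(a\in\mathcal A,\ |t|\le R,\ u\in U_\omega)
\end{equation}
holds for exactly one of them.

\paragraph{Guessing quantiles.} Fix $a\in\mathcal A$. For every scenario $\omega$, put a mark of weight $q_\omega\ell_\omega$ on each integer that occurs as a right-hand side in \eqref{eq:sep} for this $a$. The total weight is at most $\Lambda^{\bigO(d^2)}L$. Let $\beta:=L/(\Lambda^2|\mathcal A|)$, and note that $|\mathcal A|=\Lambda^{\bigO(d^2)}$. Scan the marked points from left to right. Whenever the weight accumulated since the last cut exceeds $\beta$, cut out the current point. This partitions $\Z$ into $\Lambda^{\bigO(d^2)}$ intervals, each of which is a single point or carries weight at most $\beta$.

We guess $x^*$ modulo $D!$ and, for each $a\in\mathcal A$, the interval containing $a^\top Ex^*$. There are $2^{\Lambda^{\bigO(d^2)}}$ guesses. For each guess we add the corresponding constraints on $x$ to (P), with one new integer variable per congruence. We solve the program by (T1) and put a solution on the list if there is one. This takes the claimed time.

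The correct guess is feasible and yields some $x$. If $x$ and $x^*$ disagree on $\omega$, then for some $a$ they are separated by an inequality \eqref{eq:sep}. The interval guessed for $a$ is then not a single point, and it contains a mark of $\omega$. So these scenarios have total weight at most $|\mathcal A|\beta=L/\Lambda^2$.\qed

\section{Proofs for \Cref{sec:makespan}}\label{app:makespan}

\subsection{Proof of \Cref{lem:range}}

\Cref{lem:lb} and \Cref{lem:profile}(b) give $\ell_\omega\le(1+6\eps)F(x,\omega)$. For the upper bound, let $b_1\ge b_2\ge\dots$ be the sizes of the at most $M$ items. Then
\[
b_1+\dots+b_k\le P_k+3\Lambda k\le4\Lambda\ell_\omega S_k .
\]
Place the items in this order. When item $k$ is to be placed, sum the quantity ``current volume plus $b_k$'' over the at most $k$ machines counted in $S_k$. The sum is at most $2(b_1+\dots+b_k)\le8\Lambda\ell_\omega S_k$. Hence one of these machines can take the item and keep a load of at most $8\Lambda\ell_\omega$.\qed

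\subsection{Proof of \Cref{lem:transfer}}

Fix a schedule $\mathcal S^*$ of $\bags(x^*)$ with makespan at most $T$. All items larger than $\Theta$ are on fast machines. Let $z^*_\gamma$ count the items of type $\gamma$ on fast machines. Items have size at least $1/(2\Lambda)$, so $z^*_\gamma\le2\Lambda V$. Hence there is a grid vector $z$ with $z^*_\gamma\le z_\gamma\le z^*_\gamma+\eta-1$ for all $\gamma$. The slow part of $\mathcal S^*$ shows that $x^*$ passes the test for $z$.

Let $x$ pass it as well. Then we can pack all but at most $z_\gamma$ items of each type of $\bags(x)$ on the slow machines, within the rounded capacities. If this packing has more items of some medium type than the slow part of $\mathcal S^*$, remove the surplus. Now it has at most $\eta-1$ fewer items of each medium type than the slow part of $\mathcal S^*$, and never more.

Let $y$ and $y^*$ count the slow machines by class and medium content, in this packing and in $\mathcal S^*$, respectively. Both count the same machines, so
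\[
\|\hat A(y^*-y)\|_1\le|\Gamma|(\eta-1).
\]
Decompose the kernel vector $(y^*-y,\hat A(y^*-y))$ of $(\hat A\mid-\mathrm{Id})$ by (T3). The summands lie in one orthant, so at most $|\Gamma|(\eta-1)$ of them have a nonzero second part. Add the first parts of these summands to $y$. The result $y'$ lies coordinatewise between $y$ and $y^*$, so it is nonnegative. Moreover,
\[
\hat Ay'=\hat Ay^*\qquad\text{and}\qquad\|y'-y\|_1\le G|\Gamma|(\eta-1).
\]
Thus, after changing the medium content of at most $G|\Gamma|(\eta-1)$ machines, the slow machines hold exactly the same medium items as in $\mathcal S^*$. We evict all regular items from the changed machines. Every slow machine then respects its rounded capacity, and the evicted items have total size at most $2\Theta G|\Gamma|(\eta-1)$.

On the fast machines we copy $\mathcal S^*$. This accommodates all remaining huge items and provides places for $z^*_\gamma$ items of each regular type $\gamma$. Only the evicted items and at most $\eta-1$ further items of each regular type are left. Their total size is at most $3\Theta G|\Gamma|(\eta-1)\le\eps V$. In particular, nothing is left if $V=0$. Distribute these items over the fast machines in proportion to the capacities. By \Cref{lem:sand}, machine $i$ receives at most $\eps c_i+3\Lambda\le2\eps c_i$, because $c_i>\Theta=3\Lambda/\eps$. The makespan is at most $(1+2\eps)T$.\qed

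\section{Proofs for \Cref{sec:lower}}\label{app:lower}

\subsection{Proof of \Cref{thm:lower}}

The notation of this proof is independent of the preceding sections. Suppose that a scheme exists for some $c\ge1$, and put $\gamma:=1/(114c)$. The quasi-linear PCP theorem~\cite{Din} provides a constant $\alpha\in(0,1)$ and a polynomial-time reduction with the following properties. It maps a 3-SAT formula of size $N_0$ to one with $N=N_0\log^{\bigO(1)}N_0$ variables and clauses. Satisfiable formulas stay satisfiable, and otherwise no assignment satisfies more than a fraction $1-\alpha$ of the clauses. We will distinguish these two cases in time $2^{\bigO(N^{1-\gamma}\log N)}$, which contradicts SH.

\paragraph{Step 1: Clauses as inequalities.} Let $K:=\lceil N^\gamma\rceil$. Assign to each variable a distinct pair $(a,\pi)$, where $a\in[K]$ and $\pi$ is one of the first $\lceil N/K\rceil$ primes. Let $\mu$ be one more than the product of these primes, so that $\mu=2^{\bigO(N^{1-\gamma}\log N)}$. For $v\in\{0,\dots,\mu\}$, write $\bar v:=\mu-v$.

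Numbers $x_1,\dots,x_K\in\{0,\dots,\mu\}$ encode the assignment in which variable $(a,\pi)$ is true if and only if $\pi\mid x_a$. Consider a clause whose $i$-th literal has the variable $(a_i,\pi_i)$, for $i=1,2,3$. Let $z_i$ be $x_{a_i}$ if that literal is positive, and $\bar x_{a_i}$ otherwise. We ask for integers $y_1,y_2,y_3\in\{0,\dots,\mu\}$ with
\begin{equation}\label{eq:clause}
\pi_iy_i+\bar z_i\le\mu\quad(i=1,2,3),\qquad
\sum_{i=1}^3(z_i+\pi_i\bar y_i)\le2+\mu\sum_{i=1}^3\pi_i .
\end{equation}
These four inequalities say that the three numbers $z_i-\pi_iy_i$ are nonnegative and have sum at most $2$. One of them is then zero. Since $\mu\equiv1\pmod{\pi_i}$, the corresponding literal is true.

Conversely, the Chinese remainder theorem encodes any assignment using only the residues $0$ and $1$. Then $z_i\bmod\pi_i$ is $0$ for true literals and $1$ for false ones. So \eqref{eq:clause} is solvable for every satisfied clause.

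\paragraph{Step 2: Inequalities as a network.} Call the symbols $x_a,\bar x_a,y_i,\bar y_i$ \emph{rails}. The left-hand sides of \eqref{eq:clause} are combinations of rails with nonnegative integer coefficients below $2^t$, for some $t=\bigO(\log N)$. Put $\nu:=2^t\mu$. We use the following $k=\bigO(K\log N)$ \emph{wires}, which are the same for all clauses:
\begin{itemize}
\item a \emph{light} wire $(r,e)$ and a \emph{heavy} wire $(r,e)'$ for every rail $r$ and $0\le e<t$;
\item heavy wires $Y_1,Y_2,Y_3$ and light wires $Z_1,\dots,Z_4$.
\end{itemize}
The wires $(x_a,0)$ and $(\bar x_a,0)$ are the \emph{source wires}.

A \emph{gate} $g$ has one input wire and a multiset of output wires, in which wire $w$ occurs $o_{g,w}$ times. The network of a clause has these gates:
\begin{itemize}
\item a gate from $(r,e)$ to $(r,e)'$;
\item a gate from $(r,e)'$ to two copies of $(r,e+1)$, if $e<t-1$, and to every $Z_j$ such that bit $e$ of the coefficient of $r$ in the $j$-th inequality is $1$;
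\item a gate from $Y_i$ to $(y_i,0)$, and a gate from $Y_i$ to $(\bar y_i,0)$.
\end{itemize}
So each gate has either a light input and one heavy output, or a heavy input and at most six light outputs.

The \emph{supply} $b_w$ of a source wire is the value of its rail. The supply of $Y_i$ is $\mu$, that of $Z_j$ is the negated right-hand side of the $j$-th inequality, and all other supplies are $0$. In particular, $|b_w|\le4\nu$. A \emph{flow} is a family of integers $f_g\in\{0,\dots,\nu\}$ such that
\begin{equation}\label{eq:flow}
b_w+\sum_go_{g,w}f_g\le\sum_{g\text{ with input }w}f_g\qquad\text{for all wires }w .
\end{equation}

A flow exists if and only if \eqref{eq:clause} is solvable. Given a solution, send $y_i$ and $\bar y_i$ through the two gates of $Y_i$, and send $2^er$ through the gates with inputs $(r,e)$ and $(r,e)'$. Given a flow, let $y_i$ be the minimum of $\mu$ and the flow from $Y_i$ to $(y_i,0)$. The other gate of $Y_i$ then carries at least $\bar y_i$. By induction on $e$, the gate with input $(r,e)'$ carries at least $2^er$. So the constraints for $Z_1,\dots,Z_4$ imply \eqref{eq:clause}.

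\paragraph{Step 3: Jobs and machines.} Number the wires $1,\dots,k$ and put
\[
R:=10k\nu,\qquad\beta:=8k^7,\qquad\lambda(w):=\beta^8+\sum_{i=1}^7w^i\beta^i .
\]
Each wire $w$ has $2R$ \emph{base jobs}, whose size is $\lambda(w)$ plus a \emph{payload}. If $w$ is not a source wire, then $R$ of them are \emph{marked}, with payload $1$ if $w$ is light and $6$ if $w$ is heavy. All other payloads are $0$. There are also $K\mu$ jobs of size $1$. The number of bags is $M:=2Rk$, the number of base jobs.

A machine is described by a multiset of one to seven wires, its \emph{slots}, and an \emph{allowance} in $\{0,\dots,6\}$. Its speed is the sum of $\lambda$ over its slots, plus its allowance. All speeds are integers between $\beta^8$ and $C:=8\beta^8$, so the speed ratio is at most $8$. In every scenario, each wire will have exactly $2R$ slots, and some machine will have allowance $0$.

Consider a schedule of makespan at most $1$. The values $\lambda(w)$ are multiples of $\beta>6$. So on each machine, the sum of $\lambda$ over the base jobs is at most the sum over the slots. The totals over all machines are equal, so equality holds on each machine. The latter sum is below $8\beta^8$, so a machine has at most seven base jobs, and there are no carries in base $\beta$. Hence the wires of its base jobs and its slots have the same power sums of orders $0,\dots,7$. By Newton's identities they form the same multiset. The payloads and unit jobs on the machine must then fit into its allowance.

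In particular, a machine with allowance $0$ has load exactly $1$. By integrality, the makespan of any schedule is therefore either exactly $1$ or at least $1+1/C$. We say that a solution \emph{passes} a scenario if it admits makespan $1$ there.

\paragraph{Step 4: Forcing the bags.} We add two scenarios of probability $1/3$ each.

The first has one single-slot machine for each base job. Its allowance is the payload of that job, except that it is $1$ for source wires. In a solution that passes, the base jobs lie in different bags, so every bag has exactly one. For a wire that is not a source wire, the payloads use up the total allowance. So unit jobs occur only in bags of source wires, at most one per bag. We call the bags with a unit job or a marked job \emph{marked}.

The second scenario has, for each $a\in[K]$, exactly $\mu$ machines with the two slots $(x_a,0),(\bar x_a,0)$ and allowance $1$. The remaining slots of source wires are single-slot machines with allowance $0$. The other wires are treated as in the first scenario. If a solution passes this scenario too, then $(x_a,0)$ and $(\bar x_a,0)$ together have at most $\mu$ marked bags. As there are $K\mu$ unit jobs, they have exactly $\mu$.

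Thus a solution that passes both scenarios defines numbers $x_a$ such that these two wires have $x_a$ and $\bar x_a$ marked bags. Conversely, every choice of $x_1,\dots,x_K\in\{0,\dots,\mu\}$ arises from a solution that passes both.

\paragraph{Step 5: Checking the clauses.} The remaining probability $1/3$ is shared equally by one scenario per clause. For each gate, this scenario has $\nu$ machines with allowance $6$, whose slots are the input and the outputs of the gate. For each wire $w$ that is not a source wire, it has $R-b_w-\nu\sum_go_{g,w}$ single-slot machines whose allowance is the payload of a marked job of $w$. This number is nonnegative, as $\sum_go_{g,w}\le k$. A wire is the input of at most two gates, so it has at most $R+6\nu<2R$ slots so far. We fill up with single-slot machines of allowance $0$.

Consider a solution that passes the two scenarios of Step 4. A gate machine can take a marked bag in its input slot, or marked bags in all its output slots. It cannot take one in the input slot together with one in an output slot. Suppose that $f_g$ machines of gate $g$ use the first option and $\nu-f_g$ the second. Then the gate machines offer
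\[
\sum_{g\text{ with input }w}f_g+\sum_go_{g,w}(\nu-f_g)
\]
places for marked bags of $w$. A source wire needs $b_w$ such places. Any other wire needs $b_w+\nu\sum_go_{g,w}$ of them, after its single-slot machines are used. Unmarked bags fit into any slot of their wire. These requirements are exactly \eqref{eq:flow}. So the solution passes the scenario if and only if \eqref{eq:clause} is solvable.

\paragraph{Step 6: The gap.} Run the scheme with $\eps:=\alpha/(4C)$. If the formula is satisfiable, then $\opt=1$ by Steps 1, 4, and 5. The returned solution then fails scenarios of total probability at most $\alpha/4$. So it passes both scenarios of Step 4 and at least a fraction $1-3\alpha/4$ of the clause scenarios. The assignment encoded by its bags satisfies at least this fraction of the clauses. In the unsatisfiable case no such assignment exists. We can therefore distinguish the two cases by decoding the returned solution.

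The instance has size $\mu N^{\bigO(1)}$ and can be built in time polynomial in its size. Moreover, $1/\eps=\bigO(k^{56})\le N^{57\gamma}$ for large $N$, so $(1/\eps)^c\le\sqrt N$. The total running time is $2^{\bigO(N^{1-\gamma}\log N)}$.\qed

\end{document}
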